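\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Tm}{\mathbb{T}}
\newcommand{\Zm}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Suppression of chemotactic explosion]{Suppression of chemotactic explosion: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the parabolic-elliptic Keller-Segel equation can blow up in finite time. Kiselev and Xu showed that on the torus of dimension two or three, for any smooth nonnegative initial density, a suitable smooth incompressible flow prevents this.

We give a short, self-contained proof of their theorem. Up to a zero order term, the square of the density is a subsolution of the linear advection-diffusion equation. A single upper bound for a passive scalar therefore rules out blow up. We verify this bound for an explicit stationary shear flow, using only Fourier series and the Arzel\`a-Ascoli theorem. The proof is the same in every dimension $d\geq 2$. A variant covers all smooth relaxation enhancing flows.
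\end{abstract}

\maketitle

\section{Introduction}

The Keller-Segel equation \cite{KS} models cells that diffuse and move towards a chemical of their own production. If the cells are also carried by a divergence free velocity field $u$, their density on the torus $\Tm^d=\mathbb{R}^d/\Zm^d$ obeys
\begin{equation}\label{chemo}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho+\nabla\cdot(\rho\nabla c)=0,\qquad -\Delta c=\rho-\bar\rho,\qquad \rho(\cdot,0)=\rho_0,
\end{equation}
where a bar denotes the mean over $\Tm^d$. In a fluid at rest, attraction can overcome diffusion and produce a singularity in finite time; see \cite{JL} and, for the torus, \cite[Appendix I]{KX}. Kiselev and Xu \cite[Theorem 1.1]{KX} proved that if $d=2$ or $3$, then for every smooth $\rho_0\geq0$ there are smooth incompressible flows $u$ for which the solution of \eqref{chemo} is globally regular. They used the relaxation enhancing flows of Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ} and the mixing flows of Yao and Zlato\v{s} \cite{YZ}.

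Several other proofs and extensions have followed. Hopf and Rodrigo \cite{HR} treated relaxation enhancing flows in all dimensions by $L^p$ estimates. Shi and Wang \cite{SW} handled fractional diffusion by combining mixing with a nonlinear maximum principle. The simplest earlier argument we know is that of Iyer, Xu and Zlato\v{s} \cite{IXZ}. It has three parts: an $L^2$ regularity criterion, an iterated energy estimate showing that any flow with small dissipation time keeps the $L^2$ norm bounded, and the existence of such flows. The last part comes either from the theory of mixing flows or from estimates on the effective diffusivity of cellular flows.

The flows closest to ours are those of Bedrossian and He \cite{BH} and of Feng, Shi and Wang \cite{FSW}. The first paper shows that a strong unidirectional shear removes one dimension from the problem, which suffices for $d=2$. The second removes two dimensions on $\Tm^3$ with a shear whose direction turns with height. Both use nonlinear bootstrap arguments with separate estimates for the zero and nonzero modes. Their linear input is hypocoercivity in \cite{BH}, and resolvent bounds with the Gearhart-Pr\"uss theorem of \cite{Wei} in \cite{FSW}.

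Our aim is a proof that needs none of these tools, including for the construction of the flow. Let
\begin{equation}\label{flow}
v(x)=\big(\sin 2\pi x_d,\ \sin 4\pi x_d,\ \dots,\ \sin 2(d-1)\pi x_d,\ 0\big).
\end{equation}
This vector field is smooth and divergence free.

\begin{thm}\label{main}
Let $d\geq2$ and $M>0$. There are constants $K$ and $A_0$, depending only on $d$ and $M$, with the following property. If $u=Av$ with $A\geq A_0$, and if $\rho_0\in C^\infty(\Tm^d)$ satisfies $0\leq\rho_0\leq M$, then the unique smooth solution of \eqref{chemo} exists for all time and satisfies $0\leq\rho<K$.
\end{thm}

\begin{remark}
1. The cases $d=2,3$ contain \cite[Theorem 1.1]{KX}. \\
2. The version for an arbitrary smooth relaxation enhancing flow, \cite[Theorem 5.2]{KX}, is proved by the same method in Section~\ref{sec:RE}. Theorem~\ref{main} does not depend on that section.
\end{remark}

The main point is that $\rho^2$, unlike $\rho$, can be compared pointwise with a passive scalar. The comparison holds for every flow, and it replaces both the nonlinear energy estimates and the approximation by pure transport in \cite{KX}.

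The ingredients have precedents. Comparison with a passive scalar, followed by an $L^\infty$ bound for strong shears, is the method of Constantin, Kiselev and Ryzhik \cite{CKR} and of Kiselev and Zlato\v{s} \cite{KZ} for quenching of flames, where the nonlinearity contains no derivatives. Passing to a power of the solution to absorb a first order term is a classical device, familiar from Moser's iteration. Here it is the analytic counterpart of Girsanov's formula followed by the Cauchy-Schwarz inequality. We have not seen it used for the present problem. Reducing the dynamics to one dimension by a shear is the idea of \cite{BH,FSW}. Finally, the linear decay in Lemma~\ref{decay} is a qualitative form of enhanced dissipation, for which sharp rates are known \cite{BCZ,Wei}. Our proof of it divides by the amplitude and passes to the limit, as in \cite{BHN}, but does so for a two-point function. Such functions are standard in the study of passive scalars; see for instance \cite{CHV}.

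Section~\ref{sec:local} recalls the local theory, and Section~\ref{sec:barrier} contains the whole nonlinear argument. Section~\ref{sec:decay} proves the linear decay lemma, and Section~\ref{sec:main} deduces Theorem~\ref{main}. The remaining sections and the appendix concern other flows.

We write $\|\cdot\|_p$ for the $L^p$ norm in space. Constants denoted by $C$ depend only on $d$ unless other arguments are displayed.

\section{Global existence: the $L^\infty$ criterion}\label{sec:local}

We have $\nabla c=\nabla G*\rho$, where the Green's function $G$ of the torus satisfies $|\nabla G(x)|\leq C|x|^{1-d}$ on $[-1/2,1/2)^d$. If $0\leq\rho\leq K$ and $\bar\rho\leq M$, then splitting the convolution at the radius $r=(M/K)^{1/d}$ gives
\begin{equation}\label{gradc}
\|\nabla c\|_\infty\leq C(rK+r^{1-d}M)= C_0M^{1/d}K^{1-1/d},\qquad C_0=C_0(d).
\end{equation}

The next statement is standard, and we include its proof for completeness.

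\begin{prop}\label{local}
Let $u=u(x)$ be smooth and divergence free, and let $0\leq\rho_0\in C^\infty(\Tm^d)$. Then \eqref{chemo} has a unique smooth solution on a maximal interval $[0,T_*)$. It is nonnegative and has constant mean. If it is bounded on $[0,T_*)$, then $T_*=\infty$.
\end{prop}

\begin{proof}
Write the equation as
\[
\rho(t)=e^{t\Delta}\rho_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}\big[\rho(u+\nabla c)\big](s)\,ds.
\]
For each integer $m\geq0$ we have $\|\nabla\cdot e^{t\Delta}F\|_{C^m}\leq Ct^{-1/2}\|F\|_{C^m}$, and $\|\nabla c\|_{C^m}\leq C\|\rho\|_{C^m}$ because $\nabla G\in L^1$. The contraction principle gives a unique solution in $C([0,T];C^m)$, with $T>0$ determined by $m$, $u$ and an upper bound for $\|\rho_0\|_{C^m}$. By the product inequality $\|fg\|_{C^m}\leq C(m)(\|f\|_\infty\|g\|_{C^m}+\|g\|_\infty\|f\|_{C^m})$,
\[
\|\rho(t)\|_{C^m}\leq\|\rho_0\|_{C^m}+C(m,u)\int_0^t(t-s)^{-1/2}\big(1+\|\rho(s)\|_\infty\big)\|\rho(s)\|_{C^m}\,ds.
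\]
By Gronwall's lemma for this kernel \cite[Lemma 7.1.1]{Henry}, every $C^m$ norm stays bounded on any finite interval on which $\rho$ is bounded. So the maximal time is the same for all $m$, and it is infinite if $\rho$ is bounded. Smoothness in time and conservation of the mean follow from the equation. Nonnegativity follows from the maximum principle, viewing \eqref{chemo} as a linear equation for $\rho$.
\end{proof}

\section{A linear condition for a barrier in $L^\infty$}\label{sec:barrier}

Let $L=\partial_t+u\cdot\nabla-\Delta$, and let $S_u(t)f$ be the solution of $L\varphi=0$ with initial data $f$. By the maximum principle, $S_u(t)$ preserves order, and it leaves constants unchanged. Given $M>0$ and $K\geq2M$, set
\begin{equation}\label{lambda}
\lambda=2K+\tfrac12C_0^2M^{2/d}K^{2-2/d},\qquad \tau=1/\lambda.
\end{equation}

\begin{prop}\label{barrier}
Let $u=u(x)$ be smooth and divergence free. Suppose that
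\begin{equation}\label{cond}
S_u(\tau)f\leq K/3\quad\text{for every smooth $f$ with $0\leq f\leq K$ and $\bar f\leq M$.}
\end{equation}
Then for all smooth data with $0\leq\rho_0\leq M$, the solution of \eqref{chemo} is global and $0\leq\rho<K$.
\end{prop}

\begin{proof}
The equation reads $L\rho=-\nabla c\cdot\nabla\rho+\rho(\rho-\bar\rho)$. Completing a square, we find
\begin{equation}\label{square}
L(\rho^2)=-2|\nabla\rho|^2-2\rho\nabla c\cdot\nabla\rho+2\rho^2(\rho-\bar\rho)\leq\big(\tfrac12|\nabla c|^2+2\rho\big)\rho^2.
\end{equation}
By Proposition~\ref{local}, it is enough to show that $\max\rho$ never reaches $K$. Suppose it does so for the first time at $T$. On $[0,T]$, the bounds \eqref{gradc} and \eqref{square} give $L(\rho^2)\leq\lambda\rho^2$. Hence, by the maximum principle,
\[
\rho(T)^2\leq e^{\lambda(T-t)}S_u(T-t)\big[\rho(t)^2\big],\qquad 0\leq t\leq T.
\]
If $T\leq\tau$, we take $t=0$ and obtain $K^2\leq eM^2\leq eK^2/4$. If $T>\tau$, we take $t=T-\tau$ and use $\rho(t)^2\leq K\rho(t)$ and \eqref{cond} to obtain $K^2\leq eK^2/3$. Both are impossible, since $e<3$.
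\end{proof}

\section{A decay lemma}\label{sec:decay}

A shear flow acts on each Fourier mode as an imaginary potential in a one-dimensional heat equation. We show that a strong potential of this kind damps every solution. In a time average, points with different values of the potential become uncorrelated, because their phases turn at different speeds. Diffusion keeps the correlation continuous, so it has to vanish on the diagonal too.

The heat kernel on $\Tm$ is at most $\sum_{m\in\Zm}e^{-4\pi^2m^2t}\leq1+(4\pi t)^{-1/2}$. Thus, for any $\tau>0$,
\begin{equation}\label{heat}
e^{t\partial_z^2}h\leq(1+\tau^{-1/2})\int_{\Tm}h\,dz\qquad\text{if $h\geq0$ and $t\geq\tau/2$.}
\end{equation}

\begin{lem}\label{decay}
Let $\tau>0$, and let $V\in C^\infty(\Tm)$ be real and not constant on any interval. Let $\delta_V(A)$ be the supremum of $\|w(\cdot,\tau)\|_\infty$ over all smooth complex solutions of
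\begin{equation}\label{mode}
\partial_tw+iAV(z)w=\partial_z^2w
\end{equation}
on $\Tm\times[0,\tau]$ with $|w(\cdot,0)|\leq1$. Then $\delta_V(A)\leq1$, and $\delta_V(A)\to0$ as $A\to\infty$.
\end{lem}

\begin{proof}
We have $(\partial_t-\partial_z^2)|w|^2=-2|\partial_zw|^2$. It follows that
\begin{equation}\label{basic}
|w|\leq1,\qquad\int_0^\tau\|\partial_zw\|_2^2\,dt\leq\frac12,
\end{equation}
and, by \eqref{heat}, that $\|w(\cdot,\tau)\|_\infty^2\leq(1+\tau^{-1/2})\|w(\cdot,t)\|_2^2$ for $t\leq\tau/2$. Define
\[
W(z,z',t)=w(z,t)\overline{w(z',t)},\qquad Q(z,z')=\frac2\tau\int_0^{\tau/2}W(z,z',t)\,dt.
\]
Averaging the last bound over $t\in[0,\tau/2]$ gives $\|w(\cdot,\tau)\|_\infty^2\leq(1+\tau^{-1/2})\|Q\|_\infty$. So it suffices to show that $Q\to0$ uniformly along any sequence of solutions with $A\to\infty$.

By \eqref{basic} and the Cauchy-Schwarz inequality, $|Q|\leq1$ and
\[
|Q(z_1,z')-Q(z_2,z')|\leq|z_1-z_2|^{1/2}\,\frac2\tau\int_0^{\tau/2}\|\partial_zw\|_2\,dt\leq\tau^{-1/2}|z_1-z_2|^{1/2}.
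\]
The same holds in the second variable. By the Arzel\`a-Ascoli theorem, we only need to show that every uniform limit $Q_\infty$ of a subsequence is zero.

Equation \eqref{mode} gives $\partial_tW+iA(V(z)-V(z'))W=(\partial_z^2+\partial_{z'}^2)W$. Averaging in time and dividing by $A$, we get
\[
i\big(V(z)-V(z')\big)Q=\frac1A\Big((\partial_z^2+\partial_{z'}^2)Q+\frac2\tau W\big|_{t=0}-\frac2\tau W\big|_{t=\tau/2}\Big).
\]
Since $|Q|\leq1$ and $|W|\leq1$, the right hand side tends to zero in the sense of distributions. Therefore $(V(z)-V(z'))Q_\infty=0$. The set where $V(z)\neq V(z')$ is dense in $\Tm^2$ by the assumption on $V$, and $Q_\infty$ is continuous. Hence $Q_\infty=0$.
\end{proof}

\section{Proof of the main theorem: the shear flow}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
For fixed $M$, definition \eqref{lambda} shows that $\tau^{-1/2}=\lambda^{1/2}=o(K)$ as $K\to\infty$. Fix $K$ so large that
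\begin{equation}\label{choice}
(1+\tau^{-1/2})M\leq K/4.
\end{equation}
In particular $K\geq2M$. We now check \eqref{cond} for $u=Av$ with $A$ large.

Let $f$ be as in \eqref{cond}. Write $x=(y,z)\in\Tm^{d-1}\times\Tm$ and expand in a Fourier series in $y$:
\[
S_{Av}(t)f=\sum_{k\in\Zm^{d-1}}e^{2\pi ik\cdot y-4\pi^2|k|^2t}\,w_k(z,t).
\]
Here $w_k$ solves \eqref{mode} with
\[
V=V_k(z)=2\pi\sum_{j=1}^{d-1}k_j\sin2\pi jz,\qquad w_k(z,0)=\int_{\Tm^{d-1}}f(y,z)e^{-2\pi ik\cdot y}\,dy,
\]
and so $|w_k(\cdot,0)|\leq K$.

For $k=0$, this is the heat equation with nonnegative data of integral at most $M$. By \eqref{heat} and \eqref{choice}, this term is at most $K/4$ at time $\tau$. For $k\neq0$, the function $V_k$ is a nonconstant trigonometric polynomial, so Lemma~\ref{decay} applies. Altogether,
\[
S_{Av}(\tau)f\leq\frac K4+K\sum_{k\neq0}e^{-4\pi^2|k|^2\tau}\,\delta_{V_k}(A).
\]
The sum does not depend on $f$, and it tends to zero as $A\to\infty$ by dominated convergence. Choose $A_0$ so that it is at most $1/12$ for all $A\geq A_0$. Then \eqref{cond} holds, and Proposition~\ref{barrier} gives the theorem.
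\end{proof}

\section{Relaxation enhancing flows}\label{sec:RE}

Call a smooth, stationary, divergence free field $v$ \emph{relaxation enhancing} if $v\cdot\nabla$ has no nonconstant complex valued eigenfunction in $H^1(\Tm^d)$. Such an eigenfunction would also be an eigenfunction for composition with the time one map of the flow. Hence this class includes all smooth flows that satisfy \cite[Definition 5.1]{KX}, in particular the weakly mixing ones.

\begin{thm}\label{RE}
Theorem~\ref{main} remains true for every relaxation enhancing $v$ in place of \eqref{flow}, with $K=4M$ and with $A_0$ depending also on $v$.
\end{thm}

The theorem follows from Proposition~\ref{barrier} and the next lemma. Indeed, for $f$ as in \eqref{cond} we have $\|f-\bar f\|_2\leq K$, so
\[
S_{Av}(\tau)f=\bar f+S_{Av}(\tau)(f-\bar f)\leq K/4+K/12
\]
for all large $A$, uniformly in $f$. The lemma is due to \cite[Theorems 1.2 and 5.5]{CKRZ}. We prove it by the argument of Section~\ref{sec:decay}, which avoids the RAGE theorem used in \cite{CKRZ,KX}.

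\begin{lem}\label{RElem}
Let $v$ be relaxation enhancing and $\tau>0$. Then $\|S_{Av}(\tau)g\|_\infty\to0$ as $A\to\infty$, uniformly over smooth real $g$ with $\bar g=0$ and $\|g\|_2\leq1$.
\end{lem}

\begin{proof}
Put $s=\tau/2$ and $w(t)=S_{Av}(t)g$. By Nash's bound \eqref{nash}, it suffices to show that $\|w(s)\|_2\to0$ along any sequence of such solutions with $A\to\infty$. The energy identity shows that $\|w(t)\|_2$ is nonincreasing and that $\int_0^s\|\nabla w\|_2^2\,dt\leq1/2$. Hence the functions
\[
Q(x,x')=\int_0^sw(x,t)w(x',t)\,dt
\]
are bounded in $H^1(\Tm^{2d})$. They satisfy
\[
\big(v(x)\cdot\nabla_x+v(x')\cdot\nabla_{x'}\big)Q=\frac1A\Big((\Delta_x+\Delta_{x'})Q+g(x)g(x')-w(x,s)w(x',s)\Big).
\]
So any weak limit point $Q_\infty\in H^1$ obeys $(v(x)\cdot\nabla_x+v(x')\cdot\nabla_{x'})Q_\infty=0$.

The integral operator with kernel $Q_\infty$ is compact and self-adjoint on $L^2$, and its range consists of mean zero $H^1$ functions. Integration by parts in $x'$ shows that it commutes with $v\cdot\nabla$ on $H^1$. If $Q_\infty\neq0$, this operator has a nonzero eigenvalue. The corresponding eigenspace is finite dimensional, consists of mean zero $H^1$ functions, and is invariant under $v\cdot\nabla$. It then contains a nonconstant eigenfunction of $v\cdot\nabla$, contrary to the hypothesis. Thus $Q\to0$ weakly.

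In particular, for each $k\in\Zm^d$,
\[
\int_0^s|\hat w(k,t)|^2\,dt=\iint Q(x,x')e^{-2\pi ik\cdot(x-x')}\,dx\,dx'\to0.
\]
By the gradient bound, the modes $|k|>N$ contribute at most $N^{-2}$ to $\int_0^s\|w\|_2^2\,dt$. As $N$ is arbitrary, $s\|w(s)\|_2^2\leq\int_0^s\|w\|_2^2\,dt\to0$.
\end{proof}

\section{Discussion and generalization}

The flow enters the nonlinear argument only through \eqref{cond}. This condition asks much less than relaxation to the mean. It is enough for the passive scalar to obey the one-dimensional heat kernel bound, which explains why a shear suffices. The proof in Section~\ref{sec:main} applies unchanged to any smooth field $(b(x_d),0)$ such that, for each nonzero $k\in\Zm^{d-1}$, the function $k\cdot b$ is not constant on any interval. One example is the helical flow $b=(\sin2\pi x_3,\cos2\pi x_3)$ of \cite{FSW}.

The brevity has a cost. Lemma~\ref{decay} is proved by compactness, so it gives no explicit value of $A_0$. Also, we prove a uniform bound but do not study convergence of $\rho$ to its mean, which is obtained for suitable flows in \cite{KX,IXZ}. Finally, \eqref{square} uses the full Laplacian to absorb the drift, so the argument does not cover the fractional models of \cite{HR,SW}.

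\section{Appendix: Nash's bound}

The following estimate, which goes back to Nash \cite{Nash}, is used only in Section~\ref{sec:RE}. For every smooth divergence free $u=u(x)$ and every smooth mean zero $g$,
\begin{equation}\label{nash}
\|S_u(t)g\|_\infty\leq Ct^{-d/4}\|g\|_2,
\end{equation}
with $C$ independent of $u$. To see this, let $w=S_u(t)g$, so that $\bar w=0$ and $\|w\|_1\leq\|g\|_1$. Splitting the Fourier series at $|k|=N$ gives $\|w\|_2^2\leq CN^d\|g\|_1^2+N^{-2}\|\nabla w\|_2^2$ for all $N>0$. Optimizing in $N$ and using the energy identity, we get
\[
\frac{d}{dt}\|w\|_2^2=-2\|\nabla w\|_2^2\leq-C^{-1}\|g\|_1^{-4/d}\|w\|_2^{2+4/d}.
\]
Hence $\|S_u(t)g\|_2\leq Ct^{-d/4}\|g\|_1$. The same bound holds for the adjoint $S_{-u}(t)$, and \eqref{nash} follows by duality.

\end{document}
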